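\documentclass[11pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{teoA}{Theorem 5.2}
\newtheorem*{teoB}{Theorem 6.1}
\theoremstyle{remark}
\newtheorem{oss}[prop]{Remark}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Om}{\Omega^1}
\newcommand{\tOm}{\widetilde{\Omega}}
\DeclareMathOperator{\Pic}{Pic}

\title{A direct computation of the splitting type of\\ K3 pencils in $\overline{M}_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\Psi_f:\PP^1\to\overline{M}_g$ be the rational curve given by a general pencil of hyperplane sections of a general primitively polarized K3 surface of genus $g\geq 7$. We give a short proof of Benzo's theorem on the splitting type of $\Psi_f^*T_{\overline{M}_g}$. The summands are read off from the direct images of two exact sequences. The one vanishing statement that this requires is reduced to the nonspeciality of two line bundles, of degrees $g-7$ and $2g-14$, on an elliptic curve. The argument is the same for all $g\geq 7$.
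\end{abstract}

\section{Introduction}

The way a rational curve moves inside a complex variety is governed by the pull-back of the tangent bundle to the curve. This is a direct sum of line bundles on $\PP^1$, and the list of their degrees is its \emph{splitting type}.

Some of the best known rational curves on the moduli space $\overline{M}_g$ of stable curves come from K3 surfaces. Take a general primitively polarized K3 surface $(S,L)$ of genus $g$ and a general pencil $\Lambda\subset|L|$. Blowing up the base points gives a family of stable curves $f:X\to\PP^1$, called a \emph{general K3-type fibration}, and hence a morphism $\Psi_f:\PP^1\to\overline{M}_g$. Its splitting type is the subject of the main theorem of Benzo's paper \cite[Theorem 5.13]{Be}, which we reprove here. We write $\Oc(k)$ for $\Oc_{\PP^1}(k)$.

\begin{teoA}
For a general K3-type fibration $f$ of genus $g\geq 7$, the space $\overline{M}_g$ is smooth along the image of $\Psi_f$, and
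$$\Psi_f^*T_{\overline{M}_g}\cong
\begin{cases}
\Oc(2)\oplus\Oc(1)^{\oplus 21-g}\oplus\Oc^{\oplus 4g-25}, & 7\leq g\leq 9,\\
\Oc(2)\oplus\Oc(1)^{\oplus 12}\oplus\Oc^{\oplus 13}\oplus\Oc(-1), & g=10,\\
\Oc(2)\oplus\Oc(1)^{\oplus 10}\oplus\Oc^{\oplus 19}, & g=11,\\
\Oc(2)\oplus\Oc(1)^{\oplus 12}\oplus\Oc^{\oplus 17}\oplus\Oc(-1)^{\oplus 3}, & g=12,\\
\Oc(2)\oplus\Oc(1)^{\oplus g-1}\oplus\Oc^{\oplus 19}\oplus\Oc(-1)^{\oplus 2g-22}, & g\geq 13.
\end{cases}$$
\end{teoA}

We also obtain its uniform version \cite[Theorem 6.2]{Be}. Let $c_g$ be Mukai's map, which sends a pair $(S,C)$ with $C\in|L|$ to the moduli point of $C$. Let $a_g$ be the dimension of its general fibre and $b_g$ the codimension of its image.

\begin{teoB}
For a general K3-type fibration $f$ of genus $g\geq 7$,
$$\Psi_f^*T_{\overline{M}_g}\cong\Oc(2)\oplus\Oc(1)^{\oplus g-1}\oplus\Oc(1)^{\oplus a_g}\oplus\Oc^{\oplus 2g-3-a_g-b_g}\oplus\Oc(-1)^{\oplus b_g}.$$
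\end{teoB}

The only earlier proof we know is the one in \cite{Be}. It recovers the bundle from three separate counts: its sections, its negative summands, and its summands of degree at least $2$. These involve a comparison of several deformation functors, the injectivity of Kodaira--Spencer maps, a degeneration to a cone, and results on free fibrations and on loci swept out by rational curves. A case analysis on hyperelliptic K3 surfaces then handles the singularities of $\overline{M}_g$.

None of these tools is needed here, and no result proved in \cite{Be} is used. If $s_0,s_1$ span the pencil, two exact sequences give the whole bundle as soon as the map
\begin{equation}\label{mu}
\mu:H^1(\Om_S)\longrightarrow H^1(\Om_S(L))^{\oplus 2},\qquad \alpha\longmapsto(s_0\alpha,\,s_1\alpha)
\end{equation}
is surjective (Section \ref{main}). We prove this surjectivity in Section \ref{forms} by specializing $S$ to a union of two scrolls. In Section \ref{auto} we show that the fibres of $f$ have no automorphisms, because otherwise $S$ itself would have one. That section serves only to pass from the moduli stack to the coarse space. As in \cite{Be}, the values of $a_g$ and $b_g$ are taken from the literature. They are used only to fill in the table of Theorem 5.2.

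Several ingredients come from earlier work. The role of $H^i(\Om_S(L))$ in the study of $c_g$ was pointed out by Beauville \cite{B}. The analogue of $\mu$ for a single section controls the variation in moduli of $|L|$; see \cite{DH} and \cite[Lemma 2.1]{FG}. The degeneration is due to Ciliberto, Lopez and Miranda \cite{CLM}, and the description of differentials on a normal crossing surface is Friedman's \cite{F}. The work closest to Section \ref{forms} is that of Ciliberto, Flamini, Galati and Knutsen \cite{CFGK}. They prove vanishing theorems for twisted one-forms on a semistable model of the same degeneration, and the ramification divisors in our Lemma \ref{vanishing} already appear there. We work with K\"ahler differentials on the union of scrolls itself, so no semistable model is required.

\section{Background material}

We work over $\mathbb{C}$ and assume $g\geq 7$ throughout.

\subsection{K3 surfaces and Mukai's map}

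Primitively polarized K3 surfaces $(S,L)$ with $L^2=2g-2$ form a smooth irreducible stack of dimension $19$. The triples $(S,L,\Lambda)$, with $\Lambda$ a line in $|L|\cong\PP^g$, therefore form an irreducible stack too. So an open condition holds for a general K3-type fibration once it holds for one triple.

A very general $(S,L)$ has $\Pic(S)=\mathbb{Z}L$. In that case $L$ embeds $S$ in $\PP^g$ \cite{SD}, and every member of $|L|$ is integral. A general pencil is then a Lefschetz pencil, so its members are stable. We use two more standard facts about such a surface.
\begin{itemize}
\item[(A)] The curves in $|L|$ of geometric genus $\gamma$ form a family of dimension at most $\gamma$ (see \cite[Section 4]{DS}).
\item[(B)] $S$ has no nontrivial automorphism \cite[Corollary 15.2.12]{H}.
\end{itemize}

The pairs $(S,C)$ with $C\in|L|$ smooth form a smooth irreducible stack of dimension $19+g$, which $c_g$ maps to $\mathcal{M}_g$. Thus
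\begin{equation}\label{ab}
b_g-a_g=2g-22.
\end{equation}
At every such pair, the kernel and cokernel of $dc_g$ are $H^1(T_S(-L))$ and $H^2(T_S(-L))$ \cite[(5.2)]{B}. By generic smoothness and Serre duality, a general $(S,L)$ has
\begin{equation}\label{beauville}
h^1(\Om_S(L))=a_g,\qquad h^0(\Om_S(L))=b_g.
\end{equation}

\begin{teo}[\cite{MM,M1,M2,CU,CLM}]\label{values}
The pair $(a_g,b_g)$ equals $(22-2g,0)$ for $g\leq 9$, $(3,1)$ for $g=10$, $(0,0)$ for $g=11$, $(1,3)$ for $g=12$, and $(0,2g-22)$ for $g\geq 13$.
\end{teo}

\subsection{Families of hyperplane sections}

Let $B\to|L|$ be a morphism from a variety, and let $\Oc_B(1)$ be the pull-back of the hyperplane bundle. The induced family of curves $p:\Cc\to B$ is a divisor of class $L\boxtimes\Oc_B(1)$ in $S\times B$. By adjunction $\omega_{\Cc/B}\cong\Oc_{\Cc}(\Cc)$. Since $H^1(\Oc_S)=0$, pushing forward $0\to\Oc_{S\times B}\to\Oc_{S\times B}(\Cc)\to\omega_{\Cc/B}\to0$ gives
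\begin{equation}\label{euler}
0\to\Oc_B\to H^0(L)\otimes\Oc_B(1)\to p_*\omega_{\Cc/B}\to0.
\end{equation}
This is the pull-back of the Euler sequence, so $p_*\omega_{\Cc/B}$ is the pull-back of $T_{|L|}$.

If $B$ is a pencil with $2g-2$ distinct base points, then $p$ is the fibration $f:X\to\PP^1$, and relative duality gives
\begin{equation}\label{hodge}
R^1f_*\Oc_X\cong(f_*\omega_{X/\PP^1})^\vee\cong\Oc(-1)^{\oplus g-1}\oplus\Oc(-2).
\end{equation}
If moreover the fibres are stable, the cotangent bundle of the moduli stack $\overline{\mathcal{M}}_g$ pulls back to
\begin{equation}\label{cotangent}
\Psi_f^*\Om_{\overline{\mathcal{M}}_g}\cong f_*(\Om_{X/\PP^1}\otimes\omega_{X/\PP^1})
\end{equation}
(see \cite[\S2]{HM}). Over the open locus of curves without nontrivial automorphisms, the stack $\overline{\mathcal{M}}_g$ is isomorphic to the coarse space $\overline{M}_g$.

\subsection{Unions of two scrolls}\label{scrolls}

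Let $E\subset\PP^g$ be an elliptic normal curve, with hyperplane class $H$ of degree $g+1$. Choose general $A_1,A_2\in\Pic^2(E)$. The lines spanned by the divisors of $|A_i|$ sweep out a smooth rational normal scroll $R_i$ of degree $g-1$. Its ruling $\pi_i:R_i\to\PP^1$ restricts on $E$ to the double cover given by $|A_i|$. One has
\begin{equation}\label{canonical}
\Oc_{R_i}(-E)\cong\omega_{R_i}\cong\Oc_{R_i}(-2)\otimes\pi_i^*\Oc(g-3).
\end{equation}

\begin{teo}[{\cite[Theorems 1 and 2 and the lemma preceding them]{CLM}}]\label{smoothing}
The scrolls $R_1$ and $R_2$ meet transversally along $E$ and nowhere else. Their union $Y$ is a flat limit in $\PP^g$ of smooth K3 surfaces of degree $2g-2$ whose hyperplane class is primitive.
\end{teo}

\section{One-forms and the base locus of a pencil}\label{forms}

Let $V\subset\PP^g$ be either a smooth K3 surface or the surface $Y$. Let $s_0,s_1$ be linear forms cutting out a reduced finite subscheme $Z$ of the smooth locus of $V$. For any coherent sheaf $\mathcal{F}$ on $V$ which is locally free near $Z$, the Koszul complex
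\begin{equation}\label{koszul}
0\to\mathcal{F}\xrightarrow{(s_0,s_1)}\mathcal{F}(1)^{\oplus2}\to\mathcal{F}\otimes\Ic_Z(2)\to0
\end{equation}
is exact. Indeed $s_0,s_1$ form a regular sequence at the points of $Z$, and at any other point one of them is invertible.

\begin{lem}\label{vanishing}
If $Z\subset Y$ is cut out by two general linear forms, then $H^1(\Om_Y\otimes\Ic_Z(2))=0$.
\end{lem}

\begin{proof}
Consider the line bundles
$$M=H-2A_1-2A_2,\qquad N=(g-3)(A_1+A_2)-2H$$
on $E$. Their degrees are $g-7$ and $2g-14$. For $g=7$ they are nontrivial, because the $A_i$ are general. Hence
$$H^1(M)=H^1(N)=0.$$

Define $\tOm$ by the exact sequence
\begin{equation}\label{glue}
0\to\tOm\to\Om_{R_1}\oplus\Om_{R_2}\to\Om_E\to0,
\end{equation}
where the last map is the difference of the restrictions. Locally along $E$ we have $Y=\{xy=0\}\subset\mathbb{C}^3$. In these coordinates one sees that the restriction $\Om_Y\to\tOm$ is surjective, and that its kernel is the free $\Oc_E$-module generated by $x\,dy=-y\,dx$. Globally, $u\otimes v\mapsto u\,dv$ identifies
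$$\Ic_{R_2/Y}\otimes\Ic_{R_1/Y}=\Oc_{R_1}(-E)|_E\otimes\Oc_{R_2}(-E)|_E$$
with this kernel. By (\ref{canonical}) the kernel is therefore $N-2H$. As $Z$ is disjoint from $E$, we get
$$0\to N\to\Om_Y\otimes\Ic_Z(2)\to\tOm\otimes\Ic_Z(2)\to0.$$
Since $H^1(N)=0$, sequence (\ref{koszul}) for $\mathcal{F}=\tOm$ reduces the lemma to
$$H^2(\tOm)=0\qquad\text{and}\qquad H^1(\tOm(1))=0.$$

The first equality follows from (\ref{glue}). Indeed $H^2(\Om_{R_i})=0$ because $R_i$ is rational, and the hyperplane class in $H^1(\Om_{R_1})$ restricts to a generator of $H^1(\Om_E)\cong\mathbb{C}$.

For the second, let $D_i\in|2A_i|$ be the ramification divisor of $\pi_i|_E$. The subsheaf $\pi_i^*\Om_{\PP^1}\subset\Om_{R_i}$ restricts onto $\Om_E(-D_i)\subset\Om_E$. After twisting we have an inclusion and a surjection
$$\Om_{R_i}(1)\hookleftarrow(\pi_i^*\Om_{\PP^1})\otimes\Oc_{R_i}(1)\twoheadrightarrow\Om_E(H-D_i).$$
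The cokernel of the inclusion and the kernel of the surjection are line bundles of degree $-1$ on the lines of the ruling, so they have no cohomology. Both maps thus induce isomorphisms in cohomology. Since $\deg(H-D_i)=g-3>0$, we get $H^1(\Om_{R_i}(1))=0$. We also see that the image of $H^0(\Om_{R_i}(1))$ in $H^0(\Om_E(H))$ is $H^0(\Om_E(H-D_i))$. By (\ref{glue}), and since $\Om_E$ is trivial, $H^1(\tOm(1))$ is the cokernel of
$$H^0(E,H-D_1)\oplus H^0(E,H-D_2)\to H^0(E,H).$$
A point $q$ lies in $D_i$ exactly when $2q\in|A_i|$, so $D_1$ and $D_2$ are disjoint. Hence
$$0\to M\to\Oc_E(H-D_1)\oplus\Oc_E(H-D_2)\to\Oc_E(H)\to0$$
is exact, and the cokernel above embeds in $H^1(M)=0$.
\end{proof}

\begin{prop}\label{surjective}
For a general K3-type fibration, the map $\mu$ of \emph{(\ref{mu})} is surjective.
\end{prop}

\begin{proof}
By Theorem \ref{smoothing} there is a flat family $\mathcal{Y}\subset\PP^g\times T$ over a smooth curve, with one fibre equal to $Y$ and the others primitively polarized K3 surfaces. The two linear forms of Lemma \ref{vanishing} cut out a subscheme $\mathcal{Z}\subset\mathcal{Y}$. After shrinking $T$, it is finite and \'etale over $T$ and lies in the smooth locus of $\mathcal{Y}\to T$.

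The fibres of $\mathcal{Y}\to T$ are reduced local complete intersections. So the conormal sequence presents $\Om_{\mathcal{Y}/T}$ as the cokernel of a map of vector bundles whose restriction to each of these surfaces is an injective map of sheaves. It follows that $\Om_{\mathcal{Y}/T}$ is flat over $T$. Then $\Om_{\mathcal{Y}/T}\otimes\Ic_{\mathcal{Z}}$ is the kernel of the surjection of flat sheaves $\Om_{\mathcal{Y}/T}\to\Om_{\mathcal{Y}/T}|_{\mathcal{Z}}$, so it is flat and compatible with restriction to fibres.

By Lemma \ref{vanishing} and semicontinuity,
\begin{equation}\label{key}
H^1(\Om_S(2L)\otimes\Ic_Z)=0
\end{equation}
on a general fibre $S$. This is an open condition, so it holds for a general triple $(S,L,\Lambda)$ with base locus $Z$. By (\ref{koszul}) for $\mathcal{F}=\Om_S$, the cokernel of $\mu$ embeds in this group.
\end{proof}

\begin{oss}
By Serre duality, (\ref{key}) is equivalent to the equality $H^1(T_X(-2F))=0$ of \cite[Lemma 5.9]{Be}, where $F$ is a fibre of $f$. There it is deduced from $H^1(T_S(-2L))=0$, by treating a first order deformation which is trivial on each of two curves $C_1,C_2\in\Lambda$ as trivial on $C_1\cup C_2$. That step appears to need a further argument, since the points of $C_1\cap C_2$ could move along the two curves. The proof above does not pass through it.
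\end{oss}

\section{Automorphisms of the fibres}\label{auto}

\begin{prop}\label{noauto}
Suppose that $\Pic(S)=\mathbb{Z}L$. The stable curves with a nontrivial automorphism form a subset of codimension at least $2$ in $|L|$. Consequently no fibre of a general K3-type fibration has a nontrivial automorphism.
\end{prop}

\begin{proof}
The second assertion follows from the first, because a general line misses a subset of codimension $2$, and the assertion is an open condition on $(S,L,\Lambda)$.

Suppose that the first assertion fails. Then there is an irreducible hypersurface $\Delta\subset|L|$ whose generic member is stable and acquires an automorphism $\sigma\neq1$ over a finite extension $K$ of $\mathbb{C}(\Delta)$. Let $B$ be the normalization of $\Delta$ in $K$, and let $p:\Cc\to B$ be the induced family. The variety $B$ is normal and projective of dimension $g-1$, and $\Oc_B(1)$ is ample. Pull-back by $\sigma$ acts on the generic fibre of the vector bundle $\mathcal{Q}=p_*\omega_{\Cc/B}$.

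\smallskip
\emph{Step 1: $\sigma^*$ extends to an automorphism of $\mathcal{Q}$.}
Since $B$ is normal and $\sigma$ has finite order, it suffices to show that $\sigma^*$ preserves the stalk $\mathcal{Q}_b$ at each point $b$ of codimension one. We work over the discrete valuation ring $\Oc_{B,b}$. The special fibre $C_b$ is geometrically integral. Its geometric genus is at least $g-2$ by (A), because the closure of $b$ has a $(g-2)$-dimensional image in $|L|$. Let $\xi$ be the generic point of $C_b$. The morphism $p$ is smooth at $\xi$, and $\Oc_{\Cc,\xi}$ is a discrete valuation ring.

Let $\Gamma\subset\Cc\times_B\Cc$ be the closure of the graph of $\sigma$. Both projections $\Gamma\to\Cc$ are proper and birational, hence isomorphisms over $\xi$. So each of them singles out a component of the special fibre of $\Gamma$ which is birational to $C_b$. By semistable reduction, the geometric genera of the components of this fibre add up to at most the geometric genus of the generic fibre, which is at most $g$. As $2(g-2)>g$, the two components coincide.

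This means that $\sigma$ preserves $\Oc_{\Cc,\xi}$, and hence also the stalk of $\omega_{\Cc/B}$ at $\xi$. Since $C_b$ is integral, $\mathcal{Q}_b$ consists of those sections of $\omega_{\Cc/B}$ on the generic fibre which are regular at $\xi$. Therefore $\sigma^*$ preserves $\mathcal{Q}_b$.

\smallskip
\emph{Step 2: $\sigma$ is induced by an automorphism of $S$.}
On a normal complex projective variety of dimension at least $2$, the inverse of an ample line bundle has $H^0=H^1=0$ \cite[Theorem 2]{Mu}. Twisting (\ref{euler}) by $\Oc_B(-1)$ thus gives
$$H^0(B,\mathcal{Q}(-1))=H^0(S,L).$$
By Step 1, $\sigma^*$ induces a linear automorphism $u$ of $H^0(S,L)$. For a general closed point $t\in B$, the map induced by $u$ on the quotient $H^0(C_t,\omega_{C_t})$ is $\sigma_t^*$. Now $C_t$ is canonically embedded in its hyperplane, so the projectivity of $\PP^g$ defined by $u$ maps $C_t$ to itself and acts on it as $\sigma_t$. The union of these curves is dense in $S$. Hence the projectivity restricts to a nontrivial automorphism of $S$, which contradicts (B).
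\end{proof}

\section{The main theorem}\label{main}

\begin{prop}\label{splitting}
Let $f:X\to\PP^1$ be defined by a pencil $\langle s_0,s_1\rangle$ of stable curves in $|L|$ with $2g-2$ distinct base points. Put $a=h^1(\Om_S(L))$ and $b=h^0(\Om_S(L))$. If $\mu$ is surjective, then
$$\Psi_f^*T_{\overline{\mathcal{M}}_g}\cong\Oc(2)\oplus\Oc(1)^{\oplus g-1+a}\oplus\Oc^{\oplus19-2a}\oplus\Oc(-1)^{\oplus b}.$$
\end{prop}

\begin{proof}
The surface $X\subset S\times\PP^1$ has equation $h=x_0s_0+x_1s_1$. Let $\Omega$ be the pull-back of $\Om_S$ to $S\times\PP^1$, and put $\Gc=\Omega(X)|_X$. There are exact sequences
\begin{gather}
0\to\Omega\to\Omega(X)\to\Gc\to0,\label{first}\\
0\to\Oc_X\xrightarrow{\ \theta\ }\Gc\to\Om_{X/\PP^1}\otimes\omega_{X/\PP^1}\to0.\label{second}
\end{gather}
The second is the conormal sequence of $X$ relative to $\PP^1$, twisted by $\Oc_X(X)\cong\omega_{X/\PP^1}$.

Recall that $h^0(\Om_S)=h^2(\Om_S)=0$ and $h^1(\Om_S)=20$. Pushing (\ref{first}) forward to $\PP^1$ gives
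$$0\to\Oc(1)^{\oplus b}\to f_*\Gc\xrightarrow{\delta}H^1(\Om_S)\otimes\Oc\xrightarrow{m}H^1(\Om_S(L))\otimes\Oc(1)\to R^1f_*\Gc\to0,$$
where $m$ is multiplication by $h$. In other words, $m$ is the composite
$$H^1(\Om_S)\otimes\Oc\xrightarrow{\ \mu\ }H^1(\Om_S(L))\otimes\Oc^{\oplus2}\xrightarrow{(x_0,x_1)}H^1(\Om_S(L))\otimes\Oc(1).$$
The first map is a split surjection with kernel $\Oc^{\oplus20-2a}$. The second is a surjection with kernel $\Oc(-1)^{\oplus a}$. Therefore
$$R^1f_*\Gc=0,\qquad\ker m\cong\Oc^{\oplus20-2a}\oplus\Oc(-1)^{\oplus a}.$$

Next we compute $\delta(\theta)$. Trivialize $L$ on an open cover $\{U_i\}$ of $S$, with transition functions $g_{ij}$, and let $h_i$ be the expression of $h$ over $U_i$. The form $d_Sh_i/h_i$ is a section of $\Omega(X)$ on $U_i\times\PP^1$ which lifts $\theta$. These lifts differ by $dg_{ij}/g_{ij}$, so $\delta(\theta)$ is a nonzero multiple of $c_1(L)\neq0$. As a nonzero global section of $\ker m$, it spans a direct summand of $\Oc^{\oplus20-2a}$. Setting $\mathcal{E}=f_*\Gc/\Oc\theta$, we obtain
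\begin{equation}\label{ext1}
0\to\Oc(1)^{\oplus b}\to\mathcal{E}\to\Oc^{\oplus19-2a}\oplus\Oc(-1)^{\oplus a}\to0.
\end{equation}

Now push (\ref{second}) forward. Using $R^1f_*\Gc=0$, (\ref{hodge}) and (\ref{cotangent}), we obtain
\begin{equation}\label{ext2}
0\to\mathcal{E}\to\Psi_f^*\Om_{\overline{\mathcal{M}}_g}\to\Oc(-1)^{\oplus g-1}\oplus\Oc(-2)\to0.
\end{equation}
Since $\operatorname{Ext}^1(\Oc(d),\Oc(e))=0$ for $d\leq e$, sequence (\ref{ext1}) splits, and then so does (\ref{ext2}). Dualizing gives the statement.
\end{proof}

\begin{teo}\label{maintheorem}
For a general K3-type fibration $f$ of genus $g\geq 7$, the space $\overline{M}_g$ is smooth along the image of $\Psi_f$, and
$$\Psi_f^*T_{\overline{M}_g}\cong
\begin{cases}
\Oc(2)\oplus\Oc(1)^{\oplus 21-g}\oplus\Oc^{\oplus 4g-25}, & 7\leq g\leq 9,\\
\Oc(2)\oplus\Oc(1)^{\oplus 12}\oplus\Oc^{\oplus 13}\oplus\Oc(-1), & g=10,\\
\Oc(2)\oplus\Oc(1)^{\oplus 10}\oplus\Oc^{\oplus 19}, & g=11,\\
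\Oc(2)\oplus\Oc(1)^{\oplus 12}\oplus\Oc^{\oplus 17}\oplus\Oc(-1)^{\oplus 3}, & g=12,\\
\Oc(2)\oplus\Oc(1)^{\oplus g-1}\oplus\Oc^{\oplus 19}\oplus\Oc(-1)^{\oplus 2g-22}, & g\geq 13.
\end{cases}$$
\end{teo}

\begin{proof}
By Proposition \ref{noauto}, the image of $\Psi_f$ lies in the open set where $\overline{M}_g$ is isomorphic to the smooth stack $\overline{\mathcal{M}}_g$. By Proposition \ref{surjective} we may apply Proposition \ref{splitting}. Together with (\ref{beauville}) it gives
\begin{equation}\label{uniform}
\Psi_f^*T_{\overline{M}_g}\cong\Oc(2)\oplus\Oc(1)^{\oplus g-1+a_g}\oplus\Oc^{\oplus19-2a_g}\oplus\Oc(-1)^{\oplus b_g}.
\end{equation}
It remains to substitute the values from Theorem \ref{values}.
\end{proof}

The body of \cite{Be} states the theorem for the sheaf $Ext^1_f(\Om_{X/\PP^1},\Oc_X)$. By relative duality this is the dual of (\ref{cotangent}), so it is the same bundle.

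\begin{cor}
For $f$ as in Theorem \ref{maintheorem}, the normal sheaf $N_{\Psi_f}=\operatorname{coker}(d\Psi_f)$ is locally free, and $\Psi_f^*T_{\overline{M}_g}\cong T_{\PP^1}\oplus N_{\Psi_f}$.
\end{cor}

\begin{proof}
The bundle (\ref{uniform}) is nontrivial, so $\Psi_f$ is nonconstant and $d\Psi_f\neq0$. Any nonzero map from $T_{\PP^1}=\Oc(2)$ to (\ref{uniform}) is an isomorphism onto the first summand.
\end{proof}

\section{Geometric interpretation of Theorem \ref{maintheorem}}

The proof of Proposition \ref{splitting} shows where each block of summands comes from. The block $\Oc(2)\oplus\Oc(1)^{\oplus g-1}$ is $f_*\omega_{X/\PP^1}\cong T_{|L|}|_\Lambda$, the bundle of directions in which a curve of the pencil can move on $S$. The other two nontrivial blocks are
$$H^1(T_S(-L))\otimes\Oc(1)\qquad\text{and}\qquad H^2(T_S(-L))\otimes\Oc(-1),$$
and their multiplicity spaces are the kernel and the cokernel of $dc_g$. Listing the blocks separately gives the following form of the result, whose proof does not use Theorem \ref{values}.

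\begin{teo}
For a general K3-type fibration $f$ of genus $g\geq 7$,
$$\Psi_f^*T_{\overline{M}_g}\cong\Oc(2)\oplus\Oc(1)^{\oplus g-1}\oplus\Oc(1)^{\oplus a_g}\oplus\Oc^{\oplus 2g-3-a_g-b_g}\oplus\Oc(-1)^{\oplus b_g}.$$
\end{teo}

\begin{proof}
By (\ref{ab}) we have $19-2a_g=2g-3-a_g-b_g$, so this is (\ref{uniform}).
\end{proof}

\begin{oss}
The surjectivity of $\mu$ forces $2a_g\leq19$, by (\ref{ext1}). Since $a_g\geq22-2g$, Proposition \ref{surjective} cannot be extended to genus $3\leq g\leq6$.
\end{oss}

\end{document}
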